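# Adiabatic theorems without gap, resolvent or finite-rank conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmid's gapless adiabatic theorem treats an eigenvalue of finite multiplicity that can be approached along a ray in the resolvent set, with a resolvent bound on that ray. We remove the ray and the bound, and we replace the eigenspace by an arbitrary reducing subspace whose projection has a compact derivative. In a reflexive space, the only remaining spectral hypothesis is that, at almost every time, the two parts of the generator have no common purely imaginary eigenvalue. Convergence is in operator norm. We also prove a converse, and show that compactness, reflexivity and absolute continuity cannot be omitted.

## 1. Setting and results

### 1.1 Setting

Let $X$ be a complex Banach space and $I=[0,1]$. Operator integrals are taken strongly.

As in the source paper [S], a function $F:I\to L(X)$ is in $L^1_*$ if each $F(\cdot)x$ is measurable and $\|F(\cdot)\|$ has an integrable majorant. It is in $W^{1,1}_*$ if $F(t)=F(0)+\int_0^tF'$ for some $F'\in L^1_*$. This class contains the strongly $C^1$ functions. Its members are absolutely continuous in norm and obey the product rule [S, Lemma 2.2]. "Bochner integrable" always refers to the operator norm.

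Our standing hypotheses are as follows.

- **(H1)** Each $A(t)$ generates a $C_0$-semigroup with $\|e^{\tau A(t)}\|\le M$, and $R(t)=(1-A(t))^{-1}$ is in $W^{1,1}_*$. The domains may depend on $t$.
- **(H2)** For each $\varepsilon>0$ there is a strongly continuous evolution family $U_\varepsilon(t,s)$, $s\le t$, with $\|U_\varepsilon\|\le M$. For $y\in D(A(s))$, the function $u(t)=U_\varepsilon(t,s)y$ lies in $D(A(t))$ and is a $C^1$ solution of $\varepsilon u'=A(t)u$.
- **(H3)** $P\in W^{1,1}_*$ is a family of projections with $P(t)A(t)\subset A(t)P(t)$ for a.e. $t$.

Schmid's hypothesis on $A$ is Condition 2.9 of [S] with $\omega=0$: constant domain, Kato stability and $W^{1,1}_*$-regularity. It implies (H1) and (H2), by [S, Lemma 2.2] and Kato's well-posedness theorem recalled in [S, §2.2].

By continuity, $P(t)$ commutes with $R(t)$, and hence with $A(t)$, for every $t$. Put $Q=1-P$, and let $A_P(t)$ and $A_Q(t)$ be the parts of $A(t)$ in $P(t)X$ and $Q(t)X$. Differentiating $P^2=P$ shows that $P'$ can be chosen *off-diagonal*, meaning $PP'P=QP'Q=0$. We always make this choice. Then
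$$K:=[P',P]=[Q',Q],\qquad KP=P'P,\qquad [K,P]=P'. \tag{1}$$

Kato's adiabatic evolution, generated by $\varepsilon^{-1}A+K$, is defined by
$$V_\varepsilon(t,s)=U_\varepsilon(t,s)+\int_s^tU_\varepsilon(t,r)K(r)V_\varepsilon(r,s)\,dr. \tag{2}$$
Picard iteration and Gronwall's inequality give a unique solution that is strongly continuous in $t$. It is bounded uniformly in $\varepsilon$, satisfies the evolution law, and does not depend on the version of $P'$. Lemma 6 shows that $V_\varepsilon(t,s)P(s)=P(t)V_\varepsilon(t,s)$.

We study two conclusions as $\varepsilon\to0$:
$$\sup_{s\le t}\|(U_\varepsilon(t,s)-V_\varepsilon(t,s))P(s)\|\to0, \tag{A1}$$
$$\sup_{s\le t}\|U_\varepsilon(t,s)-V_\varepsilon(t,s)\|\to0. \tag{A2}$$
(A1) implies $\sup_t\|Q(t)U_\varepsilon(t,0)P(0)\|\to0$. By (1), (A2) is equivalent to (A1) for both $P$ and $Q$.

### 1.2 The best previous results

Gapless adiabatic theorems for finite-rank eigenprojections of self-adjoint operators are due to Avron–Elgart [AE] and Bornemann [Bo], with refinements by Teufel [T].

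For general generators, call $P$ *weakly associated* with $A$ and $\lambda$ if it commutes with $A$, $PX\subset D(A)$, $A_P-\lambda$ is nilpotent, and $A_Q-\lambda$ is injective with dense range. Avron–Fraas–Graf–Grech [AFGG] and Schmid [S11] treated the weakly semisimple case $A_P=\lambda$. In that case strong convergence is also known for infinite rank. The main theorem of the source allows nilpotent parts.

> **Theorem S** ([S, Theorem 4.2]). Assume Schmid's hypothesis on $A$ and the following.
>
> 1. $P$ is strongly $C^1$ and has finite rank.
> 2. For a.e. $t$, $P(t)$ is weakly associated with $A(t)$ and an eigenvalue $\lambda(t)$.
> 3. $\lambda(t)+\delta e^{i\vartheta(t)}\in\rho(A(t))$ for all $t$ and $0<\delta\le\delta_0$, where $\lambda$ and $e^{i\vartheta}$ are absolutely continuous.
> 4. $\|(\lambda(t)+\delta e^{i\vartheta(t)}-A(t))^{-1}Q(t)\|\le M_0/\delta$ for these $t,\delta$.
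>
> Then (A1) holds with $s=0$. If $X$ is reflexive, $P$ is norm-$C^1$ and $V_\varepsilon$ exists classically, then (A2) holds with $s=0$.

The comparison dynamics of [S] agree with ours; see the end of §2.

The companion paper [S′] treats time-dependent domains under spectral hypotheses of the same kind. The later work I know, such as [BFGY] and [J], concerns gapped or bounded generators, or particular models. I know of no result that removes conditions 3 and 4 in general, or that covers the subspaces in Theorem 1. This account of the literature is from memory.

### 1.3 New results

**Theorem 1 (general reducing subspaces).** Assume (H1)–(H3).

**(a)** Let $X$ be arbitrary and let $P'P$ be Bochner integrable. Suppose that, for a.e. $t$, the space $P(t)X$ is reflexive, $P'(t)P(t)$ is compact, and
$$P'(t)\ker(A_P(t)-\mu)\subset\overline{\operatorname{ran}}\,(A(t)-\mu)\qquad\text{for all }\mu\in i\mathbb R. \tag{N}$$
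Then (A1) holds.

**(b)** Let $X$ be reflexive and let $P'$ be Bochner integrable with compact values. Suppose that, for a.e. $t$, $A_P(t)$ and $A_Q(t)$ have no common eigenvalue on $i\mathbb R$. Then (A2) holds.

Both $P$ and $Q$ may have infinite rank, and the spectra of $A_P$ and $A_Q$ may coincide. Part (b) appears to be new even for $A=-iH$ with $H$ self-adjoint. There it applies to $P(t)=1_{\Sigma(t)}(H(t))$ for **arbitrary Borel sets** $\Sigma(t)$, provided $P'$ is compact and Bochner integrable.

In Schmid's own setting we obtain the following.

**Theorem 2 (eigenvalues).** Assume (H1)–(H3). For a.e. $t$, let $P(t)$ be weakly associated with $A(t)$ and some number $\lambda(t)$.

- **(a)** If $P$ has finite rank, (A1) holds.
- **(b)** If $P$ has finite rank and $X$ is reflexive, (A2) holds.
- **(c)** For arbitrary $X$ and arbitrary rank, $\sup_t\|(U_\varepsilon(t,0)-V_\varepsilon(t,0))x\|\to0$ for every $x\in P(0)X$.

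Thus conditions 3 and 4 of Theorem S can be deleted, and $C^1$ can be weakened to $W^{1,1}_*$. Part (c) removes semisimplicity from the infinite-rank theorem.

For example, let $X=\mathbb C^d\oplus L^2(\{|z+1|\le1\})$ and
$$A(t)=e^{tC}\big(\alpha(t)(N-1)\oplus z\big)e^{-tC},$$
where $N$ is the nilpotent Jordan block, $\alpha:I\to[0,1]$ is smooth, and $C$ is bounded and skew-adjoint. Whenever $\alpha(t)>0$, the eigenvalue $-\alpha(t)$ is an interior point of the spectrum, so condition 3 fails. Theorem 2(b) applies.

Both theorems rest on one criterion. For a generator $A$ of a bounded semigroup and $B\in L(X)$, put
$$\mathcal M_T(A,B)=\frac1T\int_0^Te^{(T-\tau)A}Be^{\tau A}\,d\tau .$$
Call $B$ *tame* for $A$ if $\|(e^{\tau A}-1)B\|\to0$ or $\|B(e^{\tau A}-1)\|\to0$ as $\tau\downarrow0$. Compact operators are tame. If $PX\subset D(A)$, then $e^{\tau A}P$ is norm continuous, so $P'P$ and $Q'Q=-PP'$ are tame.

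**Theorem 3 (criterion and converse).**

**(a)** Assume (H1)–(H3), and let $P'P$ be Bochner integrable. Suppose that, for a.e. $t$, $P'(t)P(t)$ is tame for $A(t)$ and
$$\|\mathcal M_T(A(t),P'(t)P(t))\|\to0\qquad(T\to\infty). \tag{M}$$
Then (A1) holds.

**(b)** Let $A_0$ generate a bounded $C_0$-semigroup commuting with a projection $P_0$, and let $D\in L(X)$ be off-diagonal for $P_0$. Suppose $\|\mathcal M_T(A_0,DP_0)\|\not\to0$. Then there is a family satisfying (H1)–(H3) such that $(A(t),P(t),P'(t))$ is similar to $(A_0,P_0,D)$ for every $t$, and
$$\sup_t\|Q(t)U_\varepsilon(t,0)P(0)\|\not\to0.$$

So, for tame data, (M) is the weakest similarity-invariant pointwise condition on $(A,P,P')$ that guarantees (A1). Under the other hypotheses of Theorem 1(a), (M) is equivalent to (N), by Proposition 9.

**Theorem 4 (sharpness).**

**(a)** Neither compactness nor reflexivity can be omitted from either part of Theorem 1. Reflexivity cannot be omitted from Theorem 2(b).

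**(b)** Let $m:(0,1]\to(0,\infty)$ be nondecreasing, with $m(h)/h\to\infty$ as $h\to0$. There is a norm-$C^\infty$ family of bounded operators $H(t)\ge0$ on $\ell^2$, each with one-dimensional kernel, whose kernel projections satisfy $\|P(t)-P(s)\|\le m(|t-s|)$ and for which, with $A=-iH$,
$$\limsup_{\varepsilon\to0}\|Q(1)U_\varepsilon(1,0)P(0)\|=1 .$$

For a simple ground state, Lipschitz continuity of $P$ therefore suffices (see §5), and no weaker modulus of continuity does. No convergence rates are claimed in this paper.

**Ideas used from elsewhere.** The comparison dynamics and parallel transport are Kato's [K]. Reduction to the first Dyson term is familiar from [AHS] and [BFGY]. In place of the commutator equation of [S], we average over short time windows, in the tradition of Krylov–Bogolyubov and Davies [D]. Section 4 uses the Jacobs–de Leeuw–Glicksberg theorem, Kalton's description of weak convergence of compact operators [Ka], and a variant of the uniform weak mixing of Jones–Lin [JL].

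## 2. Reduction to one integral

In this section we drop the index $\varepsilon$.

**Lemma 5 (Duhamel formula).** Let $z\in W^{1,1}([s,t];X)$. Suppose that $z(r)\in D(A(r))$ for all $r$ and that $A(\cdot)z(\cdot)$ is continuous. Then
$$z(t)-U(t,s)z(s)=\int_s^tU(t,r)\big(z'(r)-\varepsilon^{-1}A(r)z(r)\big)\,dr.$$

*Proof.* We show that the continuous function
$$G(r)=U(t,r)z(r)-\int_s^rU(t,q)\big(z'-\varepsilon^{-1}Az\big)(q)\,dq$$
is constant. For every $r<t$, (H2) gives $U(r+h,r)z(r)=z(r)+h\varepsilon^{-1}A(r)z(r)+o(h)$ as $h\downarrow0$. By the evolution law and strong continuity,
$$G(r+h)-G(r)=\int_r^{r+h}\big(U(t,r+h)-U(t,q)\big)z'(q)\,dq+o(h). \tag{3}$$
Hence, for each $a$, the continuous function
$$r\mapsto\|G(r)-G(a)\|-2M\int_a^r\|z'\|\qquad(r\ge a)$$
has nonpositive upper right Dini derivative everywhere. It is therefore nonincreasing, so $G$ is absolutely continuous. By (3), the right derivative of $G$ vanishes at every Lebesgue point of $z'$. Applying linear functionals shows that $G$ is constant. ∎

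For $B\in L^1_*$ define
$$J[B](t,s)=\int_s^tU(t,r)B(r)U(r,s)\,dr .$$

**Lemma 6.** We have $P(t)V(t,s)=V(t,s)P(s)$. Moreover, with $c$ independent of $\varepsilon$,
$$\sup_{s\le t}\|(V-U)(t,s)P(s)\|\le c\,\sup_{s\le t}\|J[P'P](t,s)\|.$$

*Proof.* Inserting (2) and using Fubini's theorem gives
$$\int_s^tU(t,r)B(r)V(r,s)\,dr=J[B](t,s)+\int_s^tJ[B](t,q)K(q)V(q,s)\,dq. \tag{4}$$
Apply Lemma 5 to $z(r)=P(r)U(r,s)y$ with $y\in D(A(s))$. By density,
$$P(t)U(t,s)=U(t,s)P(s)+J[P'](t,s).$$
Multiply (2) on the left by $P(t)$, use this identity in both terms, and apply (4) with $B=P'$. The result is
$$P(t)V(t,s)=U(t,s)P(s)+\int_s^tU(t,r)(P'+PK)(r)V(r,s)\,dr.$$
By (1), $P'+PK=KP$. Thus $P(t)V(t,s)$ and $V(t,s)P(s)$ solve the same Volterra equation, and they are equal. Since $KP=P'P$, we obtain
$$(V-U)(t,s)P(s)=\int_s^tU(t,r)P'(r)P(r)V(r,s)\,dr. \tag{5}$$
The estimate follows from (4) with $B=P'P$. ∎

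In the setting of Theorem S, a classical evolution system for $\varepsilon^{-1}A+K$ satisfies (2) by Lemma 5, so it equals $V$. Schmid states his first conclusion using an operator $V_{0\varepsilon}(t)P(0)$. By the fourth preparatory step of his proof, it solves
$$v(t)=U(t,0)P(0)+\int_0^tU(t,r)P'(r)v(r)\,dr.$$
By (5) and uniqueness, it equals $V(t,0)P(0)$.

## 3. Freezing and averaging

Fix $t_0\in I$ and $T>0$, and write $S(\tau)=e^{\tau A(t_0)}$ and $R_0=R(t_0)$. For $[a,a+\varepsilon T]\subset I$ and $0\le\sigma\le\tau\le T$, put
$$u(\tau,\sigma)=U_\varepsilon(a+\varepsilon\tau,a+\varepsilon\sigma),\qquad d(\tau,\sigma)=u(\tau,\sigma)-S(\tau-\sigma).$$
We have $\|d\|\le2M$. For unbounded generators, $d$ need not tend to zero in norm, but the following substitute suffices.

**Lemma 7.** As $(a,\varepsilon)\to(t_0,0)$, the following limits hold in operator norm.

1. $R_0^2d(\tau,\sigma)\to0$ and $d(\tau,\sigma)R_0^2\to0$, uniformly in $\sigma,\tau$.
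2. For every scalar $f\in L^1(0,T)$, both $\int_0^Tf(\tau)d(\tau,0)\,d\tau$ and $\int_0^Tf(\tau)d(T,\tau)\,d\tau$ tend to $0$.
3. If $B$ is tame for $A(t_0)$, then
$$\frac1T\int_0^Tu(T,\tau)Bu(\tau,0)\,d\tau\to\mathcal M_T(A(t_0),B).$$

*Proof.* Let $\rho(\tau)=R(a+\varepsilon\tau)$. By (H1), $\rho\to R_0$ uniformly, and $\|\rho'\|$ has a majorant whose integral over $[0,T]$ tends to zero. Since $AR=R-1$, the following identities hold in the $W^{1,1}_*$ sense:
$$\partial_\tau[\rho(\tau)u(\tau,\sigma)]=(\rho'+\rho-1)(\tau)\,u(\tau,\sigma), \tag{6}$$
$$\partial_\sigma[u(\tau,\sigma)\rho(\sigma)]=u(\tau,\sigma)\,(\rho'-\rho+1)(\sigma). \tag{7}$$
For (6), apply the product rule to a classical solution and extend the integrated identity by density. Identity (7) is Lemma 5 with $z(r)=R(r)x$.

*Part 1.* By (6), (7) and the product rule,
$$\partial_\theta\big[S(\tau-\theta)R_0\,\rho(\theta)u(\theta,\sigma)\big]=S(\tau-\theta)\big(\rho(\theta)-R_0+R_0\rho'(\theta)\big)u(\theta,\sigma),$$
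$$\partial_\theta\big[u(\tau,\theta)\rho(\theta)\,R_0S(\theta-\sigma)\big]=u(\tau,\theta)\big(R_0-\rho(\theta)+\rho'(\theta)R_0\big)S(\theta-\sigma).$$
Integrate over $[\sigma,\tau]$. The right sides contribute $o(1)$ uniformly. Replacing $\rho$ by $R_0$ in the boundary terms proves part 1.

*Part 2.* Since $d$ is bounded, we may assume $f\in C_c^\infty(0,T)$. Write $u[f]=\int f(\tau)u(\tau,0)\,d\tau$, and define $S[f]$ and $d[f]$ likewise. Multiplying (6) by $f$ and integrating by parts gives
$$u[f]=\int(f+f')\rho u+\int f\rho'u=R_0u[f+f']+o(1).$$
In the same way, $S[f]=R_0S[f+f']$. Subtracting and iterating once,
$$d[f]=R_0^2\,d[f+2f'+f'']+o(1).$$
This tends to zero by part 1. For $\tilde d[f]=\int f(\tau)d(T,\tau)\,d\tau$, identity (7) similarly gives
$$\tilde d[f]=\tilde d[f-2f'+f'']R_0^2+o(1)\to0.$$

*Part 3.* Suppose first that $\|(S(\tau)-1)B\|\to0$. The Laplace formula for the resolvent gives $n^2(n-A(t_0))^{-2}B\to B$ in norm. Each approximant is $R_0^2$ times a bounded operator. By part 1, $d(T,\tau)B\to0$ uniformly in $\tau$. Now write
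$$u(T,\tau)Bu(\tau,0)-S(T-\tau)BS(\tau)=d(T,\tau)Bu(\tau,0)+S(T-\tau)B\,d(\tau,0).$$
The first term tends to zero uniformly. In the second, $\tau\mapsto S(T-\tau)B$ is norm continuous, hence a uniform limit of step functions. The integral of the second term therefore tends to zero by part 2.

If instead $\|B(S(\tau)-1)\|\to0$, write the difference as
$$u(T,\tau)B\,d(\tau,0)+d(T,\tau)BS(\tau).$$
The same argument applies, using the other halves of parts 1 and 2. ∎

**Proposition 8.** Let $B:I\to L(X)$ be Bochner integrable, with $B(r)$ tame for $A(r)$ for a.e. $r$. Then, for every $T>0$,
$$\limsup_{\varepsilon\to0}\ \sup_{s\le t}\|J_\varepsilon[B](t,s)\|\le M^2\int_0^1\|\mathcal M_T(A(r),B(r))\|\,dr. \tag{8}$$

*Proof.* Let $\varepsilon\to0$ along any sequence and put $h=\varepsilon T$. Consider the cells $[a,a+h)\subset I$ with $a\in h\mathbb N_0$. Define
$$j_\varepsilon(r)=h^{-1}\|J_\varepsilon[B](a+h,a)\|\qquad\text{for }r\in[a,a+h),$$
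and set $j_\varepsilon=0$ outside the cells.

A cell contained in $[s,t]$ contributes
$$U_\varepsilon(t,a+h)\,J_\varepsilon[B](a+h,a)\,U_\varepsilon(a,s)$$
to $J_\varepsilon[B](t,s)$. The rest of $[s,t]$ has measure at most $2h$. Hence
$$\sup_{s\le t}\|J_\varepsilon[B](t,s)\|\le M^2\int_0^1j_\varepsilon+M^2\sup_{|E|\le2h}\int_E\|B\|.$$
The last term tends to zero.

Let $r\in(0,1)$ be a Lebesgue point of $B$ at which $B(r)$ is tame. On the cell containing $r$, replacing $B(\cdot)$ by $B(r)$ changes $j_\varepsilon(r)$ by at most
$$M^2h^{-1}\int_a^{a+h}\|B(q)-B(r)\|\,dq=o(1).$$
Lemma 7(3) with $t_0=r$ then gives $j_\varepsilon(r)\to\|\mathcal M_T(A(r),B(r))\|$. In particular, the integrand in (8) is measurable.

Finally, $j_\varepsilon$ is at most $M^2$ times the cell average of $\|B\|$. These averages converge in $L^1$, so the $j_\varepsilon$ are uniformly integrable. Vitali's theorem gives (8). ∎

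**Proof of Theorem 3(a).** Take $B=P'P$. The integrand in (8) is at most $M^2\|B(r)\|$, and by (M) it tends to zero a.e. as $T\to\infty$. Dominated convergence and Lemma 6 give (A1). ∎

**A consequence for the gapped case.** *Suppose $P'$ is Bochner integrable and, for a.e. $t$, $P(t)$ is the Riesz projection of a compact isolated part of $\sigma(A(t))$. Then (A2) holds in every Banach space.*

To see this, fix such a time and let $B$ be $P'P$ or $Q'Q$. Both are tame. Integrating over the Riesz contour, put
$$Y=\frac1{2\pi i}\oint(z-A)^{-1}B(z-A)^{-1}\,dz.$$
Then $YA-AY=[B,P]=\pm B$ on $D(A)$, so
$$\mathcal M_T(A,B)=\pm(Ye^{TA}-e^{TA}Y)/T\to0.$$
Theorem 3(a) applies to both $P$ and $Q$. This extends [S, Theorem 3.2], which requires $P\in W^{2,1}_*$ and a countable crossing set with finitely many accumulation points.

## 4. An ergodic theorem for compact operators

We use the following classical results; see [EN, Chapter V] for the first two.

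- **Jacobs–de Leeuw–Glicksberg theorem.** Suppose a $C_0$-semigroup on a Banach space $Z$ has relatively weakly compact orbits. Then $Z=Z_r\oplus Z_s$. Here $Z_r$ is the closed span of the generator's eigenvectors with eigenvalues in $i\mathbb R$, and $Z_s$ consists of the vectors whose orbit has $0$ in its weak closure.
- **Mean ergodic theorem.** Let $A$ generate a bounded $C_0$-semigroup and let $\mu\in i\mathbb R$. The means $C^\mu_T=T^{-1}\int_0^Te^{\tau(A-\mu)}d\tau$ satisfy $C^\mu_Ty\to0$ if and only if $y\in\overline{\operatorname{ran}}(A-\mu)$. If the space is reflexive, it equals $\ker(A-\mu)\oplus\overline{\operatorname{ran}}(A-\mu)$, and $C_T^\mu$ converges strongly to the projection onto the kernel.
- **Eberlein–Šmulian theorem.** In a Banach space, relative weak compactness is equivalent to its sequential version. Every point in the weak closure of such a set is the weak limit of a sequence from the set.

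**Proposition 9.** Let $S_1$ and $S$ be $C_0$-semigroups bounded by $M$ on Banach spaces $X_1$ and $X$, with generators $A_1$ and $A$. Let $X_1$ be reflexive and let $L:X_1\to X$ be compact. Then
$$\mathcal N_T(L):=\frac1T\int_0^TS(T-\tau)LS_1(\tau)\,d\tau$$
tends to zero in norm as $T\to\infty$ if and only if
$$L\ker(A_1-\mu)\subset\overline{\operatorname{ran}}\,(A-\mu)\qquad\text{for all }\mu\in i\mathbb R. \tag{9}$$

*Proof.* If $A_1x=\mu x$ with $\mu\in i\mathbb R$, then $\mathcal N_T(L)x=e^{\mu T}C^\mu_TLx$. This proves necessity.

For sufficiency, let $Z$ be the space of all compact operators $X_1\to X$ satisfying (9). It is norm closed and invariant under the semigroup $L\mapsto LS_1(\tau)$. This semigroup is strongly continuous on $Z$, because
$$\|LS_1(\tau)-L\|=\|(S_1(\tau)^*-1)L^*\|,$$
$L^*$ is compact, and $S_1^*$ is strongly continuous by reflexivity.

*Step 1: the orbits in $Z$ are relatively weakly compact.* Give the closed unit ball $B_1$ of $X_1$ the weak topology, and the closed unit ball $B^*$ of $X^*$ the weak\* topology. Both are compact. A compact operator $L$ is weak-to-norm continuous on $B_1$. Therefore
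$$L\mapsto\big((x,\psi)\mapsto\psi(Lx)\big)$$
embeds the compact operators isometrically in $C(B_1\times B^*)$. By Hahn–Banach, Riesz representation and dominated convergence, a bounded sequence of compact operators that converges strongly to a compact operator also converges weakly in the Banach space of compact operators.

Let $L\in Z$ and $\tau_n\ge0$. The range of $L^*$ is separable. By reflexivity and a diagonal argument, we may pass to a subsequence along which $S_1(\tau_n)^*\phi$ converges weakly for all $\phi$ in a countable dense subset of that range. Then $\psi(LS_1(\tau_n)x)$ converges for all $x$ and $\psi$.

For $x\in B_1$, the vectors $LS_1(\tau_n)x$ lie in the norm-compact set $\overline{L(MB_1)}$. They therefore converge in norm, and the limit operator is compact. Hence $LS_1(\tau_n)$ converges weakly, and its limit lies in the closed subspace $Z$.

It follows that $Z=Z_r\oplus Z_s$. Since $\|\mathcal N_T(L)\|\le M^2\|L\|$, it suffices to treat eigenvectors of the semigroup on $Z$ and elements of $Z_s$.

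*Step 2: eigenvectors.* Let $L\in Z$ satisfy $LS_1(\tau)=e^{\mu\tau}L$ with $\mu\in i\mathbb R$. Averaging gives $L=LE_\mu$, where $E_\mu$ is the mean ergodic projection onto $\ker(A_1-\mu)$. By (9), $\operatorname{ran}L\subset\overline{\operatorname{ran}}(A-\mu)$. On this subspace the bounded family $C_T^\mu$ tends to zero strongly, hence uniformly on compact sets. Thus
$$\mathcal N_T(L)=e^{\mu T}C_T^\mu L\to0\quad\text{in norm}.$$

*Step 3: elements of $Z_s$.* Let $L\in Z_s$, and choose $\tau_n$ with $LS_1(\tau_n)\to0$ weakly. For each $x$, the sequence $LS_1(\tau_n)x$ is weakly null and relatively norm compact, so it is norm null.

The functions $g_n(x)=\|LS_1(\tau_n)x\|$ are therefore bounded in $C(B_1)$ and tend to zero pointwise, hence weakly. Given $\eta>0$, Mazur's theorem provides a finite convex combination with
$$\sum_{n\le N}c_n\|LS_1(\tau_n)x\|\le\eta\|x\|\qquad(x\in X_1).$$
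Fix $x\in B_1$ and let $f(\tau)=\|LS_1(\tau)x\|$. Then $\sum_nc_nf(\tau+\tau_n)\le M\eta$, and
$$\int_0^Tf(\tau)\,d\tau\le\int_0^Tf(\tau+\tau_n)\,d\tau+M\|L\|\tau_n.$$
Consequently
$$\|\mathcal N_T(L)x\|\le\frac MT\int_0^Tf\le M^2\eta+\frac{M^2\|L\|}{T}\max_{n\le N}\tau_n .$$
This bound is uniform in $x\in B_1$. Let $T\to\infty$ and then $\eta\to0$. ∎

**Proof of Theorem 1.**

(a) For a.e. $t$, apply Proposition 9 with $X_1=P(t)X$, $A_1=A_P(t)$ and $L=P'(t)|_{X_1}$. Condition (9) is (N), and
$$\mathcal M_T(A(t),P'(t)P(t))=\mathcal N_T(L)P(t).$$
So (M) holds. Compact operators are tame, and Theorem 3(a) applies.

(b) Fix a time at which the hypotheses hold, and let $\mu\in i\mathbb R$ be an eigenvalue of $A_P$. Then $A_Q-\mu$ is injective. By the mean ergodic theorem, its range is dense in the reflexive space $QX$. Since $P'PX\subset QX$, condition (N) holds for $P$. By symmetry it holds for $Q$. Part (a), applied to both, gives (A2). ∎

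## 5. Proof of Theorem 2

**(a)** Approximate $P$ uniformly by step functions $P_n$ with finite-rank values. Strong measurability of $P'$ makes each $P'P_n$ measurable in operator norm. Hence $P'P$ is Bochner integrable, and it has finite rank.

For a.e. $t$, the only possible eigenvalue of $A_P(t)$ is $\lambda(t)$, and
$$P'(t)P(t)X\subset Q(t)X\subset\overline{\operatorname{ran}}\,(A(t)-\lambda(t)). \tag{10}$$
So (N) holds, and Theorem 1(a) applies.

**(b)** Near any $t_0$, the operator $G(t)=P(t)P(t_0)+Q(t)Q(t_0)$ is invertible, and $P(t)=G(t)P(t_0)G(t)^{-1}$. Thus $P$ is locally a finite sum $\sum_je_j(t)\otimes\phi_j(t)$, with $e_j$ absolutely continuous in $X$ and $\phi_j$ absolutely continuous in $X^*$.

Absolutely continuous functions with values in a reflexive space are integrals of their derivatives. Hence $P$ has a Bochner integrable derivative with finite-rank values. This argument uses only absolute continuity of $P$ in norm, so it covers Lipschitz $P$.

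Since $A_Q(t)-\lambda(t)$ is injective for a.e. $t$, the two parts have no common eigenvalue. Theorem 1(b) applies.

**(c)** Let $0\ne x\in P(0)X$. Let $W$ be Kato's parallel transport, given by $W'=KW$ and $W(0)=1$. It is invertible, $W^{\pm1}\in W^{1,1}_*$, and $P(t)=W(t)P(0)W(t)^{-1}$ by (1).

At a time of weak associatedness, $e^{\tau A(t)}P(t)$ is $e^{\tau\lambda(t)}$ times a nonzero polynomial in $\tau$, and it is bounded for $\tau\ge0$. So one of two cases occurs:

- $\operatorname{Re}\lambda(t)=0$ and $A_P(t)=\lambda(t)$;
- $\operatorname{Re}\lambda(t)<0$ and $\|e^{\tau A(t)}P(t)\|\to0$ as $\tau\to\infty$. We call such times *damped*.

Let $t_*$ be the infimum of the damped times in $[0,1)$, with $t_*=1$ if there are none.

*The interval $[0,t_*]$.* We may assume $t_*>0$. Choose $\phi\in X^*$ with $\phi(x)=1$ and $\phi=\phi\circ P(0)$. The rank-one projections
$$p(t)=W(t)(x\otimes\phi)W(t)^{-1}$$
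satisfy $p=Pp=pP$. For a.e. $t<t_*$ they commute with $A(t)$, because $A_P(t)$ is scalar. Also $p'=[K,p]$ and $PKP=0$, so $p'p=Kp=P'p$.

By (10), $p$ satisfies (N), and $p'p$ is Bochner integrable as in (a). Theorem 1(a) therefore applies to $p$ on $[0,t_*]$. Let $V^p_\varepsilon$ be the corresponding adiabatic evolution. The vector $v(t)=V^p_\varepsilon(t,0)x$ lies in $p(t)X$, so $[p',p]v=Kv$. Uniqueness in (2) gives $v(t)=V_\varepsilon(t,0)x$. This proves uniform convergence on $[0,t_*]$.

*The interval $[t_*,1]$.* We may assume $t_*<1$. Let $0<\delta<1-t_*$. Choose a damped time $t_0\in[t_*,t_*+\delta)$, and then $T$ with $\|e^{TA(t_0)}P(t_0)\|\le\delta$.

We have $P(t_0)=R(t_0)^2(1-A_P(t_0))^2P(t_0)$, and $A_P(t_0)$ is bounded. Lemma 7(1) gives
$$\|U_\varepsilon(t_0+\varepsilon T,t_0)P(t_0)\|\le\delta+o(1).$$
By (2), the same bound holds for $V_\varepsilon$. The evolution law and Lemma 6 then give
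$$\|V_\varepsilon(r,0)x\|\le c\delta+o(1)\qquad\text{uniformly for }r\ge t_*+\delta,$$
with $c$ independent of $\delta$ and $\varepsilon$. For $t\ge t_*$, (2) yields
$$(V_\varepsilon-U_\varepsilon)(t,0)x=U_\varepsilon(t,t_*)(V_\varepsilon-U_\varepsilon)(t_*,0)x+\int_{t_*}^tU_\varepsilon(t,r)K(r)V_\varepsilon(r,0)x\,dr .$$
If $k$ is an integrable majorant of $\|K\|$, the right side has norm at most
$$c'\Big(\delta+\int_{t_*}^{t_*+\delta}k\Big)+o(1),$$
uniformly in $t$. Let $\varepsilon\to0$ and then $\delta\to0$. ∎

## 6. The converse and sharpness

### Proof of Theorem 3(b)

Put $Q_0=1-P_0$, $C=[D,P_0]$ and $S(\tau)=e^{\tau A_0}$. Then
$$[C,P_0]=D,\qquad Q_0C=CP_0=DP_0,\qquad P_0C=CQ_0.$$
Define
$$A(t)=e^{tC}A_0e^{-tC},\qquad P(t)=e^{tC}P_0e^{-tC},\qquad Z_\varepsilon(t)=e^{t(A_0/\varepsilon-C)}.$$
Then $P'(t)=e^{tC}De^{-tC}$. By the bounded perturbation theorem, $Z_\varepsilon$ is bounded on $I$ uniformly in $\varepsilon$. Hypotheses (H1)–(H3) hold with $U_\varepsilon(t,s)=e^{tC}Z_\varepsilon(t-s)e^{-sC}$, and
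$$Z_\varepsilon(t)=S(t/\varepsilon)-\int_0^tS((t-r)/\varepsilon)\,CZ_\varepsilon(r)\,dr. \tag{11}$$

Suppose $Q(t)U_\varepsilon(t,0)P(0)\to0$ uniformly in norm. Equivalently, $Q_0Z_\varepsilon(t)P_0\to0$ uniformly. Multiplying (11) by $P_0$ on both sides gives
$$P_0Z_\varepsilon(t)P_0=S(t/\varepsilon)P_0+o(1)$$
uniformly in $t$. Multiplying (11) by $Q_0$ on the left and $P_0$ on the right now gives
$$Q_0Z_\varepsilon(1)P_0=-\mathcal M_{1/\varepsilon}(A_0,DP_0)+o(1).$$
Hence $\mathcal M_T(A_0,DP_0)\to0$, a contradiction. ∎

### Proof of Theorem 4(a)

Let $A_0=0\oplus\operatorname{diag}(i/n)_{n\ge1}$, and let $P_0$ project onto the second summand. Consider two cases:

- $X=\ell^2\oplus\ell^2$ and $D(z,y)=(y,z)$;
- $X=\mathbb C\oplus\ell^1$ and $D(z,y)=(\sum_ny_n,0)$.

In both, the two parts of $A_0$ have no common eigenvalue, and (N) holds. Testing on $(0,e_n)$ gives
$$\|\mathcal M_T(A_0,DP_0)\|\ge\sup_n\Big|\frac1T\int_0^Te^{i\tau/n}\,d\tau\Big|=1 .$$
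So (A1), and therefore (A2), fails for the families constructed above.

In the first case only compactness is missing from the hypotheses of Theorem 1. In the second only reflexivity is missing. In the second case, moreover, $Q(t)$ has rank one and is weakly associated with $A(t)$ and $0$. Thus Theorem 2(b) also fails without reflexivity. ∎

### Proof of Theorem 4(b)

The construction drives a resonant transition from the ground state to a different level for each $\varepsilon_n$ in a sequence tending to zero.

Let $e_0,e_1,\dots$ be the standard basis of $\ell^2$. Define $L_ne_0=e_n$, $L_ne_n=-e_0$, and $L_ne_j=0$ otherwise. For a strictly increasing sequence $\omega_n\in2\pi\mathbb N$, to be chosen, put
$$f_n(t)=\frac{\pi}{\omega_n}\sin(\omega_nt),\qquad E_n=e^{-\omega_n},\qquad \varepsilon_n=\frac{E_n}{\omega_n},$$
$$G_n=e^{f_1L_1}\cdots e^{f_nL_n},\qquad \Lambda_n=\operatorname{diag}(0,E_1,\dots,E_n,0,\dots),\qquad H_n=G_n\Lambda_nG_n^*.$$
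Set $E_0=0$ and $G_0=1$. Each $G_n$ is unitary, and $G_n(0)=G_n(1)=1$.

*One resonance.* Fix $\omega_1,\dots,\omega_{n-1}$ and let $\omega_n\to\infty$. Let $u_n$ solve $\varepsilon_nu_n'=-iH_nu_n$ with $u_n(0)=e_0$. In the finite-dimensional space $\operatorname{span}(e_0,\dots,e_n)$, the function $v=e^{it\Lambda_n/\varepsilon_n}G_n^*u_n$ solves
$$v'=-e^{it\Lambda_n/\varepsilon_n}\,G_n^*G_n'\,e^{-it\Lambda_n/\varepsilon_n}v,$$
where
$$G_n^*G_n'=G_{n-1}^*G_{n-1}'+\pi\cos(\omega_nt)L_n+O(1/\omega_n).$$

The matrix $G_{n-1}^*G_{n-1}'$ is real antisymmetric and involves only indices below $n$. Its nonzero entries are therefore multiplied by phases $e^{it(E_j-E_k)/\varepsilon_n}$ with fixed $E_j\ne E_k$. The two entries of $L_n$ are multiplied by $e^{\pm i\omega_nt}$.

By the Riemann–Lebesgue lemma, the bounded coefficient matrix of the equation for $v$ converges weak\* in $L^\infty(I)$ to $-\frac\pi2L_n$. By Arzelà–Ascoli and uniqueness for the limiting equation, $v(t)\to e^{-\pi tL_n/2}e_0$ uniformly. In particular $v(1)\to-e_n$, so $\langle e_0,u_n(1)\rangle\to0$.

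*Choice of frequencies.* We can therefore choose $\omega_n$ inductively so large that:

1. $|\langle e_0,u_n(1)\rangle|\le1/n$;
2. $E_n\le\varepsilon_{n-1}/n$, if $n\ge2$;
3. $\pi\min(h,2/\omega_n)\le2^{-n-1}m(h)$ for all $h\in(0,1]$.

The third condition can be met because $m(h)/h\to\infty$ and $m$ is positive and nondecreasing. It gives $|f_n(t)-f_n(s)|\le2^{-n-1}m(|t-s|)$. Hence $G_n$ converges uniformly in norm to a unitary family $G$ with $\|G(t)-G(s)\|\le\frac12m(|t-s|)$.

*The Hamiltonian.* Put $H=G\operatorname{diag}(0,E_1,E_2,\dots)G^*$. Its kernel is spanned by $Ge_0$, so $\|P(t)-P(s)\|\le m(|t-s|)$.

For $N\ge n\ge1$ we have $Ge_n=G_Ne_n=G_ne_n$. Therefore
$$H=\sum_{n\ge1}E_n\,\langle G_ne_n,\cdot\,\rangle\,G_ne_n,$$
and the partial sums are the $H_n$. The $j$-th derivative of the $n$-th term has norm at most $c_j(n\omega_n)^je^{-\omega_n}$. This is summable because $\omega_n\ge2\pi n$, so $H$ is norm-$C^\infty$.

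Finally, $\|H-H_n\|=E_{n+1}\le\varepsilon_n/(n+1)$. Duhamel's formula gives
$$|\langle e_0,U_{\varepsilon_n}(1,0)e_0\rangle|\le\frac1n+\frac1{n+1}.$$
The evolution is unitary, and $P(0)=P(1)$ is the projection onto $\mathbb Ce_0$. Hence $\|Q(1)U_{\varepsilon_n}(1,0)P(0)\|\to1$. ∎
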